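\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,hcentering,vcentering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\newcommand{\bd}{\partial_\infty}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the central limit theorem on CAT(0) spaces with rank one isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
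Consider a non-elementary action of a group $G$ on a proper CAT(0) space, with a rank one element, and an admissible random walk $(Z_n)_n$ on $G$ with finite second moment. A theorem of Le Bars says that the displacement $d(Z_no,o)$ satisfies a central limit theorem with positive variance. We give a short proof from two textbook facts about rank one isometries and the classical central limit theorem. It uses no hyperbolic model, no stationary measure and no pivotal times. The main point is a counting argument: among three suitable increments, the past of the walk rules out only one and the future rules out only one. The positivity of the drift is obtained along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,d)$ be a proper CAT(0) space with a basepoint $o$ and an isometric action of a discrete group $G$. Given a probability measure $\mu$ on $G$, draw $\omega_1,\omega_2,\dots$ independently with law $\mu$ and set $Z_n=\omega_1\cdots\omega_n$. Under a first moment condition, $\frac1n d(Z_no,o)$ converges almost surely to a constant $\lambda$, the \emph{drift}. This paper is about the fluctuations of $d(Z_no,o)$ around $n\lambda$.

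For hyperbolic groups, Bj\"orklund \cite{Bjo} obtained Gaussian fluctuations under an exponential moment condition. Benoist and Quint showed that a second moment is enough, for linear groups \cite{BQlin} and for hyperbolic groups \cite{BQhyp}. Their method was carried over to mapping class groups and $\mathrm{Out}(F_N)$ by Horbez \cite{Hor}, to CAT(0) cube complexes by Fern\'os, L\'ecureux and Math\'eus \cite{FLM}, and to proper CAT(0) spaces by Le Bars. Our purpose is to give a simpler proof of this last result. The terminology is recalled in Section~\ref{sec background}.

\begin{thm}[{Le Bars \cite[Theorem 1.1]{LBclt}}]\label{thm main}
Suppose that the action of $G$ on the proper CAT(0) space $X$ is non-elementary and that some element of $G$ is a rank one isometry. Suppose that $\mu$ is admissible and that $\sum_g\mu(g)\,d(go,o)^2<\infty$. Then $\lambda>0$, and there is $\sigma>0$ such that
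\[
\frac{d(Z_no,o)-n\lambda}{\sqrt n}\longrightarrow\mathcal N(0,\sigma^2)\qquad\text{in law.}
\]
\end{thm}

We know of two earlier routes to this limit law. Le Bars solves a cohomological equation for the Busemann cocycle and applies the martingale criterion of \cite{BQlin}. This requires the uniqueness of the stationary measure, the convergence to the boundary and the positivity of the drift \cite{LBrw}. It also requires the hyperbolic models of Petyt, Spriano and Zalloum \cite{PSZ}, and the theory of random walks on non-proper hyperbolic spaces \cite{MT,Gou}.

The second route, due to Choi \cite{Choi}, is the closest to ours. He proves a \emph{deviation inequality}, that is, a uniform moment bound on Gromov products along the walk, and then applies a general theorem of Mathieu and Sisto \cite[Theorem 4.2]{MS}. The deviation inequality comes from an early step of the walk that is aligned with both its past and its future. To find such a step, Choi proves alignment lemmas for chains of contracting segments and adapts the pivotal times of Gou\"ezel \cite{Gou}, which are built by an induction with backtracking and studied by resampling. His results cover many more spaces and limit laws than Theorem~\ref{thm main}. Pivotal times remain the usual tool for estimates of this kind; see for instance \cite{Pen,FT}.

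We follow the outline of the second route, but we find the aligned step by counting. There are three elements $s_0,s_1,s_2$ of $G$ such that a product $g\,s_i\,h$ has bounded cancellation, except for one value of $i$ that depends only on $g$ and one that depends only on $h$ (Proposition~\ref{prop triple}). Suppose for the moment that these are three equally likely increments, and look at the times when the walk uses one of them. Reading the walk forwards shows that the past spoils about a third of these times. Reading it backwards shows that the future spoils about a third. However these two sets of times are correlated, some time is left over. This is Lemma~\ref{lem aligned}. Its proof takes half a page, and it replaces both the pivotal times and the geometry of chains.

We have not seen this argument in the literature, and it is the main contribution of the paper. The other steps have precedents. Proposition~\ref{prop triple} is a version of the Schottky sets of \cite{BMSS,Gou,Choi}, which go back to Abels, Margulis and Soifer \cite{AMS}; three connecting elements also appear in Yang's extension lemma \cite{Yang}. The passage from a deviation inequality to the limit law by dyadic blocks is the idea of Mathieu and Sisto. We prove all these steps in full, and we obtain $\sigma>0$ and $\lambda>0$ together from one stopping time argument. Apart from basic probability and basic CAT(0) geometry, the only result we quote is Lemma~\ref{lem ballmann}, from Ballmann's book.

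Section~\ref{sec background} fixes the notation. Section~\ref{sec triple} constructs the three elements and contains all the geometry. Section~\ref{sec alignment} gives the counting argument and the deviation inequality. Theorem~\ref{thm main} is proved in Section~\ref{sec proof}.

\section{Background}\label{sec background}

The hypotheses of Theorem~\ref{thm main} are in force throughout the paper.

\subsection{Random walks and CAT(0) spaces}

We write $\overline X=X\cup\bd X$ for the visual compactification of $X$, a compact Hausdorff space on which $G$ acts by homeomorphisms \cite{Bal,BH}. For $g\in G$ put $|g|=d(go,o)$, so that $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$.

The measure $\mu$ is \emph{admissible} if every element of $G$ is a product of one or more elements of $\supp\mu$. Empty products, such as $Z_0$, equal the identity $e$. For a real random variable $V$ we write $\|V\|_2=(\E V^2)^{1/2}$ and $\sd(V)=\|V-\E V\|_2$. We set
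\[
M=\big(\E|\omega_1|^2\big)^{1/2}<\infty,\qquad \lambda=\lim_{n\to\infty}\frac1n\,\E|Z_n|.
\]
The limit exists by subadditivity. By Kingman's theorem it is also the almost sure limit of $|Z_n|/n$.

\subsection{Rank one elements}

\begin{Def}
An isometry $a$ of $X$ is \emph{rank one} if it acts as a non-trivial translation on a geodesic line that bounds no flat half-plane. We denote by $a^+$ and $a^-$ the attracting and repelling endpoints of this line. The action of $G$ is \emph{non-elementary} if it has no fixed point in $\overline X$ and no invariant pair of points in $\bd X$.
\end{Def}

\begin{lem}[{\cite[Lemmas III.3.1 and III.3.3]{Bal}}]\label{lem ballmann}
Let $a$ be a rank one isometry of a proper CAT(0) space $X$, and let $o\in X$.
\begin{enumerate}
\item There are $R>0$ and neighbourhoods $U^-$ of $a^-$ and $U^+$ of $a^+$ in $\overline X$ such that every geodesic from a point of $U^-$ to a point of $U^+$ passes within distance $R$ of $o$.
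\item For any neighbourhoods $U^-$ of $a^-$ and $U^+$ of $a^+$ in $\overline X$, and for all large $N$,
\[
a^N(\overline X\setminus U^-)\subseteq U^+\quad\text{and}\quad a^{-N}(\overline X\setminus U^+)\subseteq U^-.
\]
\end{enumerate}
\end{lem}

By (2), the only periodic points of $a$ in $\overline X$ are $a^+$ and $a^-$.

\begin{rem}
We use non-elementarity only to know that, for a rank one element $a\in G$, neither $Ga^+$ nor $Ga^-$ is contained in $\{a^+,a^-\}$. A second definition also appears in \cite{LBclt}: there is no fixed point in $\bd X$ and no invariant geodesic line. It has the same consequence. Indeed, the lines from $a^-$ to $a^+$ fill a product $Q\times\mathbb R$ with $Q$ closed and convex \cite[II.2.14]{BH}, and $Q$ is bounded by (1). A group preserving $\{a^+,a^-\}$ therefore preserves the line through the circumcentre of $Q$.
\end{rem}

\subsection{Gromov products}

We measure the cancellation in a product $gh$ by
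\[
\Delta(g,h)=|g|+|h|-|gh|\ \ge 0,
\]
which is twice the Gromov product $(g^{-1}o\,|\,ho)_o$. We need two consequences of the triangle inequality. First, since $|gh|=d(g^{-1}o,ho)$,
\begin{equation}\label{eq segment}
\Delta(g,h)\le 2\,d\big(o,[g^{-1}o,ho]\big).
\end{equation}
Second, for $g,x,y\in G$, the bounds $|g|\le|gx|+|x|$ and $|xy|\le|x|+|y|$ give
\begin{equation}\label{eq shift}
\Delta(g,xy)\le 2|x|+\Delta(gx,y).
\end{equation}

\section{A Schottky triple for proper CAT(0) spaces}\label{sec triple}

The three elements will be $baa$, $aba$ and $aab$, with $a$ of rank one and $b$ well chosen. They consist of the same letters, so the walk can reach all three in the same number of steps.

\begin{prop}\label{prop triple}
There are $k\ge1$, $C>0$, elements $s_0,s_1,s_2\in\supp\mu^{*k}$ and maps $\ell,r\colon G\to\{0,1,2\}$ such that, for all $g,h\in G$,
\[
\Delta(g,s_ih)\le C\qquad\text{whenever }i\notin\{\ell(g),r(h)\}.
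\]
\end{prop}

\begin{proof}
Let $a\in G$ be rank one. By non-elementarity there are $u,v\in G$ such that $ua^+$ and $va^-$ lie outside $\{a^+,a^-\}$. These two points are not periodic under $a$. Hence, if we put $u_i=a^iu$ and $v_i=a^{i-2}v$ for $i=0,1,2$, the three points $u_ia^+$ are distinct, and so are the three points $v_ia^-$.

Take $R$ and $U^\pm$ from Lemma~\ref{lem ballmann}(1). Shrink $U^\pm$ so that the three sets $u_iU^+$ are pairwise disjoint and the three sets $v_iU^-$ are pairwise disjoint. Then take $N$ from Lemma~\ref{lem ballmann}(2), and set
\[
b=ua^{2N}v^{-1},\qquad s_i=a^i\,b\,a^{2-i}=(u_ia^N)(a^Nv_i^{-1}).
\]
By admissibility, $a\in\supp\mu^{*k_1}$ and $b\in\supp\mu^{*k_2}$ for some $k_1,k_2\ge1$. So every $s_i$ lies in $\supp\mu^{*k}$, where $k=2k_1+k_2$.

Let $\ell(g)$ be the index $i$ with $g^{-1}o\in u_iU^+$, and let $r(h)$ be the index $i$ with $ho\in v_iU^-$. When there is no such index, take the value $0$. If $i\notin\{\ell(g),r(h)\}$, then $u_i^{-1}g^{-1}o\notin U^+$ and $v_i^{-1}ho\notin U^-$, so
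\[
(gu_ia^N)^{-1}o\in U^-\quad\text{and}\quad a^Nv_i^{-1}h\,o\in U^+.
\]
The segment between these points passes within $R$ of $o$. By \eqref{eq shift} and \eqref{eq segment},
\[
\Delta(g,s_ih)\le 2|u_ia^N|+\Delta(gu_ia^N,\,a^Nv_i^{-1}h)\le 2|u_ia^N|+2R.
\]
We take $C=2R+2\max_i|u_ia^N|$.
\end{proof}

We fix $k$, $C$, $s_i$, $\ell$ and $r$ for the rest of the paper.

\section{Random walks and alignment}\label{sec alignment}

\subsection{Existence of an aligned time}

The next lemma is the heart of the proof. It says that a long random word, placed between two arbitrary elements, can very probably be cut somewhere with bounded cancellation.

\begin{lem}\label{lem aligned}
There is $\rho\in(0,1)$ with the following property. If $t\ge0$ and $Y_1,\dots,Y_t$ are independent with law $\mu^{*k}$, then for all $g,h\in G$,
\[
\Prob\Big(\Delta(gY_1\cdots Y_{j-1},\;Y_j\cdots Y_t\,h)>C\ \text{ for all }1\le j\le t\Big)\le\rho^t.
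\]
\end{lem}

\begin{proof}
We first give the three elements equal weight. Let $p=\min_i\mu^{*k}(s_i)>0$. For $y\in G$ and $i\in\{0,1,2\}$ put
\[
w_i(y)=\frac{p}{\mu^{*k}(s_i)}\,\one_{\{y=s_i\}},\qquad f(y,i)=w_0(y)+w_1(y)+w_2(y)-2w_i(y).
\]
Then $|f|\le2$, and $\E f(Y_j,i)=3p-2p=p$ for each fixed $i$. Let $\theta=p/8$. Since $e^x\le1+x+x^2$ on $[-1,1]$,
\begin{equation}\label{eq one step}
\E\,e^{-\theta f(Y_j,i)}\le1-\theta p+4\theta^2=1-\frac{p^2}{16}=:\rho\qquad(i=0,1,2).
\end{equation}

Let $\ell_j=\ell(gY_1\cdots Y_{j-1})$ and $r_j=r(Y_{j+1}\cdots Y_th)$ be the indices ruled out at time $j$ by the past and by the future, and let
\[
A=\sum_{j=1}^t f(Y_j,\ell_j),\qquad B=\sum_{j=1}^t f(Y_j,r_j).
\]
The index $\ell_j$ depends only on $Y_1,\dots,Y_{j-1}$. Integrating out $Y_t,Y_{t-1},\dots,Y_1$ in this order, and using \eqref{eq one step} each time, we get $\E e^{-\theta A}\le\rho^t$. The index $r_j$ depends only on $Y_{j+1},\dots,Y_t$. Integrating in the opposite order, we get $\E e^{-\theta B}\le\rho^t$.

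Suppose that the event in the statement occurs. By Proposition~\ref{prop triple}, for each $j$ we have $w_i(Y_j)=0$ unless $i\in\{\ell_j,r_j\}$. Therefore
\[
f(Y_j,\ell_j)+f(Y_j,r_j)=2\Big(\sum_{i=0}^2w_i(Y_j)-w_{\ell_j}(Y_j)-w_{r_j}(Y_j)\Big)\le0
\]
for each $j$, and so $A+B\le0$. By the Cauchy--Schwarz inequality,
\[
\Prob(A+B\le0)\le\E\big[e^{-\theta A/2}\,e^{-\theta B/2}\big]\le\rho^t.\qedhere
\]
\end{proof}

\subsection{The deviation inequality}

As in \cite{Choi}, we bound the cancellation by the distance travelled before the first aligned time.

\begin{prop}\label{prop deviation}
There is $K>0$ such that $\|\Delta(g,Z_n)\|_2\le K$ for all $g\in G$ and $n\ge0$.
\end{prop}

\begin{proof}
Let $q=\lfloor n/k\rfloor$. Group the increments so that $Z_n=Y_1\cdots Y_qY_{q+1}$, where $Y_1,\dots,Y_q$ consist of $k$ increments each and $Y_{q+1}$ of fewer than $k$. The $Y_j$ are independent, and $\E|Y_j|^2\le k^2M^2$. Let $J$ be the least $j\in\{1,\dots,q+2\}$ such that
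\[
\Delta(gY_1\cdots Y_{j-1},\;Y_j\cdots Y_{q+1})\le C.
\]
The value $j=q+2$ qualifies, because $\Delta(gZ_n,e)=0$. By \eqref{eq shift},
\[
\Delta(g,Z_n)\le C+2|Y_1\cdots Y_{J-1}|\le C+2\sum_{j=1}^{q+1}|Y_j|\,\one_{\{J\ge j\}}.
\]
Fix $j\le q+1$ and condition on $Y_j,\dots,Y_{q+1}$. Lemma~\ref{lem aligned}, with $t=j-1$ and $h=Y_j\cdots Y_{q+1}$, bounds the conditional probability of $\{J\ge j\}$ by $\rho^{j-1}$. Hence
\[
\E\big[|Y_j|^2\,\one_{\{J\ge j\}}\big]\le k^2M^2\rho^{j-1}.
\]
The triangle inequality in $L^2$ gives the result with $K=C+2kM/(1-\sqrt\rho)$.
\end{proof}

\begin{cor}\label{cor mean}
For all $g\in G$ and $n\ge0$,
\[
-K\le\E|gZ_n|-|g|-n\lambda\le K.
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop deviation},
\begin{equation}\label{eq mean}
0\le|g|+\E|Z_n|-\E|gZ_n|\le K.
\end{equation}
Averaging over $g$ with law $\mu^{*jn}$ gives $0\le\E|Z_{jn}|+\E|Z_n|-\E|Z_{(j+1)n}|\le K$. Sum over $0\le j<q$, divide by $q$ and let $q\to\infty$. This gives $0\le\E|Z_n|-n\lambda\le K$, and we conclude by \eqref{eq mean}.
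\end{proof}

\section{Proof of the Central Limit Theorem}\label{sec proof}

\subsection{Block estimates}

Following the idea of Mathieu and Sisto \cite{MS}, we compare $|Z_n|$ with a sum of independent variables. The fluctuations of the error are controlled by the number of blocks, whatever their sizes.

\begin{lem}\label{lem blocks}
Let $q\ge1$, let $0=n_0\le n_1\le\dots\le n_q=n$ be integers, and let $W_j=Z_{n_{j-1}}^{-1}Z_{n_j}$. Then
\[
\sd\big(|W_1|+\dots+|W_q|-|Z_n|\big)\le4K\sqrt q.
\]
\end{lem}

\begin{proof}
Append empty blocks until the number of blocks is a power of two, say $2^\kappa<2q$. Multiply the blocks in adjacent pairs, and repeat until only $Z_n$ is left. In the round that produces $2^j$ blocks, the sum of the lengths decreases by a sum of $2^j$ variables $\Delta(W,W')$, one for each merged pair. These variables are independent, since they involve disjoint sets of increments. Each has second moment at most $K^2$, by Proposition~\ref{prop deviation} applied conditionally on $W$. So the decrease in this round has standard deviation at most $2^{j/2}K$. The total decrease has standard deviation at most
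\[
K\sum_{j=0}^{\kappa-1}2^{j/2}\le\frac{K\sqrt{2q}}{\sqrt2-1}\le4K\sqrt q.\qedhere
\]
\end{proof}

\subsection{Convergence to a Gaussian law}

For $n\ge1$, put $\sigma_n=\sd(|Z_n|)/\sqrt n$.

\begin{thm}\label{thm gaussian}
The sequence $(\sigma_n)$ has a finite limit $\sigma\ge0$, and
\begin{equation}\label{eq sigma}
|\sigma_m-\sigma|\le\frac{4K}{\sqrt m}\qquad\text{for all }m\ge1.
\end{equation}
Moreover, $(|Z_n|-n\lambda)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{thm}

\begin{proof}
Fix $m\ge1$. Cut $Z_n$ into $\lfloor n/m\rfloor$ blocks $W_j$ of $m$ increments each, followed by one block of fewer than $m$ increments. Let
\[
T_n=\frac{|Z_n|-\E|Z_n|}{\sqrt n},\qquad T_{n,m}=\frac1{\sqrt n}\sum_{j=1}^{\lfloor n/m\rfloor}\big(|W_j|-\E|W_j|\big).
\]
The length of the last block has standard deviation at most $mM$, so Lemma~\ref{lem blocks} gives
\begin{equation}\label{eq approx}
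\limsup_{n\to\infty}\|T_n-T_{n,m}\|_2\le\lim_{n\to\infty}\frac{4K\sqrt{n/m+1}+mM}{\sqrt n}=\frac{4K}{\sqrt m}.
\end{equation}
The terms of the sum defining $T_{n,m}$ are independent and identically distributed, with variance $m\sigma_m^2$. So as $n\to\infty$ we have $\|T_{n,m}\|_2\to\sigma_m$, and $T_{n,m}\to\mathcal N(0,\sigma_m^2)$ in law by the classical central limit theorem.

Since $\|T_n\|_2=\sigma_n$, it follows from \eqref{eq approx} that $\limsup_n|\sigma_n-\sigma_m|\le4K/\sqrt m$ for every $m$. Thus $(\sigma_n)$ converges, and \eqref{eq sigma} holds. It also follows from \eqref{eq approx} that, for $\xi\in\mathbb R$,
\[
\limsup_{n\to\infty}\Big|\E\,e^{\mathrm i\xi T_n}-e^{-\sigma_m^2\xi^2/2}\Big|\le\frac{4K|\xi|}{\sqrt m}.
\]
Letting $m\to\infty$ shows that $T_n\to\mathcal N(0,\sigma^2)$ in law. Finally, $\E|Z_n|$ differs from $n\lambda$ by at most $K$, by Corollary~\ref{cor mean} with $g=e$.
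\end{proof}

\subsection{Non-degeneracy of the limit law}

The following proposition completes the proof of Theorem~\ref{thm main}. Like the corresponding step in \cite{LBclt}, it uses words in $\supp\mu$ whose product is trivial.

\begin{prop}\label{prop positive}
We have $\sigma>0$ and $\lambda>0$.
\end{prop}

\begin{proof}
Let $S_n=|Z_n|-n\lambda$. We first check that $(S_n)$ is almost surely unbounded. Almost surely, every finite word in $\supp\mu$ appears as a string of consecutive increments. Suppose that a word with $q$ letters and product $x$ appears just after time $j$, so that $Z_{j+q}=Z_jx$. If $\lambda>0$, admissibility lets us take $x=e$ with $q$ arbitrarily large, and then $S_j-S_{j+q}=q\lambda$. If $\lambda=0$, it lets us take for $x$ a high power of a rank one element, and then $S_j+S_{j+q}\ge|x|$ is arbitrarily large. In both cases $(S_n)$ is unbounded, so the stopping time
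\[
\tau=\min\{j\ge0:\ |S_j|\ge7K\}
\]
is almost surely finite.

Let $\mathcal F_j$ be the $\sigma$-algebra generated by $\omega_1,\dots,\omega_j$. For $j\le n$, Corollary~\ref{cor mean} with $g=Z_j$ shows that $\E[S_n\mid\mathcal F_j]$ is within $K$ of $S_j$. Therefore
\[
\E|S_n|\ \ge\ \sum_{j=0}^n\E\Big[\one_{\{\tau=j\}}\,\big|\E[S_n\mid\mathcal F_j]\big|\Big]\ \ge\ 6K\,\Prob(\tau\le n)\ \underset{n\to\infty}{\longrightarrow}\ 6K.
\]
If $\sigma=0$, then \eqref{eq sigma} gives $\sd(S_n)\le4K$, so $\E|S_n|\le\sd(S_n)+|\E S_n|\le5K$ for all $n$. This is a contradiction, hence $\sigma>0$.

If $\lambda$ were $0$, the non-negative variables $|Z_n|/\sqrt n$ would converge in law to $\mathcal N(0,\sigma^2)$, which gives mass $1/2$ to $(-\infty,0)$. Hence $\lambda>0$.
\end{proof}

\begin{rem}
The proof identifies the variance as $\sigma^2=\lim_n\frac1n\Var\big(d(Z_no,o)\big)$, with the rate \eqref{eq sigma}. The boundary approach of \cite{LBclt} yields in addition an integral formula for $\sigma^2$ in terms of stationary measures. That formula is not part of Theorem~\ref{thm main}, and we do not reprove it.
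\end{rem}

\end{document}
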